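# The optimal four moments theorem on Markov chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourguin, Campese, Leonenko and Taqqu bounded the distance between a chaotic eigenfunction of a Markov diffusion generator and a Pearson law by the square root of a four-moment discrepancy. We remove the square root for every Pearson law with four moments, with a constant depending only on the target. The bound also holds in total variation when the target density vanishes faster than linearly at each finite endpoint. In particular, we obtain the optimal rate of Gamma approximation on every Wiener chaos, and the upper bound of the optimal fourth moment theorem with an absolute constant.

## 1. Introduction

### Setting

Let $L$ be a symmetric Markov diffusion generator on a probability space, with carré du champ $\Gamma$ and Dirichlet domain $\mathbb D$. Thus $L1=0$, $\mathbb E\,\Gamma(U,V)=-\mathbb E[U\,LV]$, and $\Gamma$ obeys the chain rule. We write $\Gamma(U)=\Gamma(U,U)$.

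We call $F\in L^4$ *chaotic of grade at most $\eta$* if $LF=-\lambda F$ for some $\lambda>0$, and $F^2$ lies in the spectral subspace of $-L$ for $[0,\eta\lambda]$. This includes the chaotic eigenfunctions of [BCLT], which extend those of [Le, ACP]. Every element of a Wiener chaos has grade at most $2$.

The target $Z$ has a centred Pearson law $\nu$. It has a positive density $p$ on an interval $I=(l,r)$, and
$$\int_x^r y\,p(y)\,dy=b(x)p(x),\qquad b(x)=b_2x^2+b_1x+b_0 .$$
The polynomial $b$ is positive on $I$ and vanishes at the finite endpoints. We assume $\mathbb EZ^4<\infty$, which is equivalent to $b_2<1/3$ [BCLT, §2.3]. Non-centred targets are obtained by translation. Put
$$\kappa=2(1-b_2),\qquad \xi=(\eta-\kappa)_+,\qquad M=\max_{j=2,3,4}|\mathbb EF^j-\mathbb EZ^j| .$$

Let $\zeta_2(F,Z)$ be the supremum of $|\mathbb Eh(F)-\mathbb Eh(Z)|$ over $h\in C^2(\mathbb R)$ with $|h''|\le1$. Requiring also $|h'|\le 1$ defines $d_2\le\zeta_2$. The Wasserstein and total variation distances are $d_W$ and $d_{TV}$.

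### Best previous results

* **Pearson targets.** The main theorem of [BCLT] gives the rate $\sqrt{M+\xi}$ for Lipschitz test functions. Kim and Park [KP] refined the constants. Dang and Hu [DH] proved convergence of densities under negative moment assumptions.
* **Gaussian target.** On a fixed Wiener chaos the exact rate is $M$, for smooth test functions [BBNP] and in total variation [NP2]. Mansanarez, Poly and Swan [MPS] proved Edgeworth expansions, with a version for Markov chaos; see also [Ma]. The constants in these Wiener chaos bounds depend on the order of the chaos.
* **Gamma target.** On a general Wiener chaos the known rate is $\sqrt M$ [NP1, DP]. Azmoodeh, Eichelsbacher and Knichel [AEK] proved $d_2\asymp M$ on the second chaos. The obstacles to extending their method to higher chaoses or to total variation are discussed in [AET].

### New results

**Theorem 1.** *Let $\nu$ be a centred Pearson law with a finite fourth moment. There is a constant $C_\nu$, depending only on $\nu$, with the following properties for every $L$ and every $F$ that is chaotic of grade at most $\eta$.*

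*(a) $\zeta_2(F,Z)\le C_\nu(M+\xi)$.*

*(b) $d_{TV}(F,Z)+d_W(F,Z)\le C_\nu(M+\xi)$, provided that*
$$|e|>2|b'(e)|\quad\text{at every finite endpoint } e \text{ of } I. \tag{1}$$

Condition (1) always holds for the Gaussian, skew-$t$ and inverse Gamma laws. For Gamma and Beta laws it says that the shape parameters exceed $2$. For the $F$-distribution it says that $d_1>4$.

Theorem 1 needs no hypercontractivity, spectral gap, negative moment, or moment beyond the fourth. To our knowledge it is new even for the Gaussian target on Wiener space. There it gives an absolute constant $C$ such that
$$d_{TV}\big(F,\mathcal N(0,1)\big)\le C\big(|\mathbb EF^3|+|\mathbb EF^4-3|\big)$$
for every unit-variance $F$ in a Wiener chaos of any order.

**Theorem 2.** *Let $\nu$ be a centred Gamma law of shape $\alpha>0$. Let $F$ belong to the $q$-th Wiener chaos, with $\mathbb EF^2=\mathbb EZ^2$. Then, with $c_{\nu,q}>0$,*
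$$c_{\nu,q}\,M\le d_2(F,Z)\le C_\nu M .$$
*If $\alpha>2$, the same two-sided bound holds for $d_{TV}$ and $d_W$.*

Section 7 shows that the power of $M$ in Theorem 1 is optimal for every $\nu$. It also shows that the total variation bound fails for every Gamma law with $\alpha<2$. We do not decide the case $\alpha=2$, and we do not claim that the dependence on $\xi$ is optimal.

### Method

Iterating Stein's equation goes back to [BBNP, NP2, AEK]. Combining the one-dimensional generator with the spectral localisation of $\Gamma(F)$ is the approach of [MPS]. We iterate infinitely often and sum the errors by a commutator estimate (Sections 3–5). For total variation we add a Hardy-type inequality at the endpoints (Section 6).

## 2. The discrepancy

Put $A=-L/\lambda$ and replace $\Gamma$ by $\Gamma/\lambda$. Then $AF=F$ and $\mathbb E\,\Gamma(U,V)=\mathbb E[U\,AV]$. Write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+x^2)^{1/2}$. In Sections 2–6, constants in $\lesssim$ and $O(\cdot)$ depend only on $\nu$, and on $k$ when a power $A^k$ occurs. Only $k\le4$ is needed.

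We use the standard calculus of local Dirichlet forms [BH, Ch. I]:

* $|\Gamma(U,V)|^2\le\Gamma(U)\Gamma(V)$, and $(1+A)^{-1}$ preserves positivity.
* The chain rule holds for Lipschitz functions of one variable, and hence for maxima and minima. Exceptional points are harmless, since $\Gamma(U)=0$ a.e. on $\{U\in N\}$ when $N$ is Lebesgue-null.
* By truncation, the chain rule extends to unbounded expressions in $L^2$ whose gradient terms are square integrable.

Let $\Delta_0=\min(1,\mathbb EZ^2/2)$. All our distances are $O(1+M)$, so Theorem 1 is trivial if $M+\xi>\Delta_0$. We therefore fix any $\Delta>0$ with
$$M+\xi\le\Delta\le\Delta_0$$
and prove bounds of order $\Delta$.

Let $\hat F$ be the point of $\bar I$ nearest to $F$. Define
$$\mathcal Lu=bu''-xu',\qquad R=\Gamma(F)-b(F),\qquad Y=|F-\hat F| .$$

**Lemma 3.** *We have $R\in L^2$. If $u\in C^1(\mathbb R)$ and $u'$ is Lipschitz, then $u(F)\in D(A)$ and $A\,u(F)=-\mathcal Lu(F)-u''(F)R$. Hence, for $S\in D(A)$,*
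$$-\mathbb E[\mathcal Lu(F)\,S]=\mathbb E[u(F)\,AS]+\mathbb E[u''(F)RS]. \tag{2}$$

*Proof.* Since $F^2\in\mathbb D$, we have $F^2\Gamma(F)\in L^1$, so $u(F)\in\mathbb D$. Let $U\in\mathbb D$ be bounded, and let $F_k$ be $F$ truncated at $\pm k$. Test $AF=F$ against $u'(F_k)U$ and let $k\to\infty$. This gives
$$\mathbb E\,\Gamma(u(F),U)=\mathbb E\big[(Fu'(F)-u''(F)\Gamma(F))U\big].$$
Taking $u=x^2$ and using $F^2\in D(A)$ shows that $\Gamma(F)\in L^2$. The identity then extends to all $U\in\mathbb D$. ∎

Let $\mathcal H$ be the spectral subspace of $A$ for $[0,\kappa+\xi]$. It contains $1$, $F$ and $F^2$, because $\kappa>4/3$. On $\mathcal H$ we have $0\le A\le\kappa+1$. Put
$$T=A/\kappa,\qquad R_-=\mathbf 1_{[0,\kappa)}(A)R,\qquad R_+=\mathbf 1_{(\kappa,\infty)}(A)R .$$

**Lemma 4.** *We have $R=R_-+R_+\in\mathcal H$, and*
$$|\mathbb ER|+|\mathbb E[FR]|+\|R_+\|\lesssim\Delta,\qquad \sum_{n\ge0}\big(\|T^nR_-\|^2+\|T^{-n}R_+\|^2\big)\lesssim\Delta, \tag{3}$$
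$$\|A^kR\|^2+\mathbb E\,\Gamma(A^kR)\lesssim\Delta,\qquad \mathbb E[Y^2+Y^4]\lesssim\Delta. \tag{4}$$

*Proof.* For $j=0,1,2$, integration by parts gives
$$\mathbb E[F^jR]=\mathbb E\Big[\frac{F^{j+2}}{j+1}-F^jb(F)\Big].$$
The right side vanishes when $F$ is replaced by $Z$, so it is $O(M)$.

Let $Q$ be the monic quadratic with $\mathcal LQ=-\kappa Q$. As in [BCLT], Lemma 3 gives
$$2R=(\kappa-A)Q(F). \tag{5}$$
Thus $R=R_-+R_+\in\mathcal H$ and $\|R_+\|\lesssim\xi$.

Let $\gamma$ be the spectral measure of $Q(F)$. It has mass $O(1)$ and is supported in $[0,\kappa+\xi]$, so
$$\int|\kappa-s|\,\gamma(ds)\le 2\,\mathbb E[Q(F)R]+2\xi\|Q(F)\|^2\lesssim\Delta .$$
The series in (3) equals
$$\frac14\int_{s<\kappa}\frac{\kappa^2(\kappa-s)}{\kappa+s}\,\gamma(ds)+\frac14\int_{s>\kappa}\frac{s^2(s-\kappa)}{s+\kappa}\,\gamma(ds)\lesssim\Delta .$$
This proves (3), and with it the first part of (4).

Suppose $l$ is finite, and put $Y_l=(l-F)_+$. We have $l<0$ and $b'(l)\ge0$, so $b(l-y)\le b_2y^2$ for $y\geq 0$. For $j=2,3$, the identity $\mathbb E[FY_l^j]=-j\,\mathbb E[Y_l^{j-1}\Gamma(F)]$ therefore yields
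$$|l|\,\mathbb EY_l^j+(1-jb_2)\,\mathbb EY_l^{j+1}\le j\|R\|\,\|Y_l^{j-1}\| .$$
The case $j=2$ gives $\|Y_l\|\lesssim\|R\|$. The case $j=3$ gives $\|Y_l^2\|\lesssim\|R\|$. The right endpoint is symmetric. ∎

## 3. Iterating the Stein equation

This section is deterministic. Put $p_j=b^jp$. Then $(bp_j)'=(jb'-x)p_j$. Since $\mathbb EZ^4<\infty$, the function $\langle x\rangle^3bp$ tends to $0$ at both ends of $I$.

Fix $x_1\in I$. If $j\in\{0,1,2\}$ and $a+2j\le4$, then
$$\int_x^r\langle y\rangle^ap_j(y)\,dy\lesssim\langle x\rangle^{a-1}b(x)p_j(x)\qquad(x_1\le x<r), \tag{6}$$
and the mirror estimate holds for $\int_l^x$ when $x\le x_1$. To see this, compute
$$-\big(\langle x\rangle^{a-1}bp_j\big)'=\langle x\rangle^{a-1}p_j\Big(x-jb'-(a-1)\frac{xb}{\langle x\rangle^2}\Big).$$
If $r<\infty$, the last factor tends to $r-jb'(r)>0$. If $r=\infty$, then $0\le b_2<1/3$, and the factor equals $(1-(a+2j-1)b_2)x+O(1)$, with positive slope. Integration proves (6) near $r$, and compactness gives the rest.

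For $g$ on $I$, define $G=\mathcal Sg$ by
$$G(0)=0,\qquad G'=\frac1{bp}\int_x^r(g-\nu g)\,p=-\frac1{bp}\int_l^x(g-\nu g)\,p .$$
Then $-\mathcal LG=g-\nu g$ on $I$. Also $\mathcal S1=0$ and $\mathcal Sx=x$.

**Lemma 5.** *Let $a,k\in\{0,1,2\}$. Let $g\in C^k(I)$ satisfy $|g^{(j)}|\le\langle x\rangle^{a-j}$ for $j\le k$. Then, for $0\le j\le k$,*
$$|G^{(j+1)}|\lesssim\langle x\rangle^{a-j-1},\qquad |bG^{(j+2)}|\lesssim\langle x\rangle^{a-j},$$
*and $bp_jG^{(j+1)}\to0$ at both ends of $I$.*

*Proof.* Let $(\lambda_0,\lambda_1,\lambda_2)=(0,1,\kappa)$. Differentiating the equation $j$ times gives
$$\frac{(bp_jG^{(j+1)})'}{p_j}=bG^{(j+2)}+(jb'-x)G^{(j+1)}=\lambda_jG^{(j)}-(g-\nu g)^{(j)}. \tag{7}$$
We use induction on $j$. The boundary limit holds for $j=0$ by definition. For $j\ge1$, the previous step gives
$$|bp_jG^{(j+1)}|\lesssim\langle x\rangle^{a-j+1}b^jp\lesssim\langle x\rangle^3bp\to0 .$$
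The right side of (7) is $O(\langle x\rangle^{a-j})$. Integrate (7) against $p_j$, from $r$ if $x\ge0$ and from $l$ otherwise. Then (6) bounds $G^{(j+1)}$, and (7) bounds $bG^{(j+2)}$. ∎

Write $g\in\mathcal C_k$ if $g\in C^k(I)$ and $|g^{(j)}|\lesssim\langle x\rangle^{1-j}$ for $j\le k$. By Lemma 5, $\mathcal S$ maps $\mathcal C_k$ into $\mathcal C_{k+1}$ for $k\le2$.

**Lemma 6.** *Let $g_0\in\mathcal C_3$, $g_{n+1}=\kappa\,\mathcal Sg_n$ and $w_n=g_n''$. Then, on $I$,*
$$\sup_n|w_n|\lesssim1,\qquad\sum_n|w_n'|\lesssim\langle x\rangle^{-1},\qquad\sum_n|w_{n+1}-w_n|\lesssim1. \tag{8}$$
*If $I=\mathbb R$, then also $\sum_n|w_n(x)-w_n(-x)|\lesssim1$.*

*Proof.* For bounded continuous $w$, put $Kw=\kappa(\mathcal Sg)''$, where $g''=w$. This does not depend on the choice of $g$, and $w_n=K^nw_0$. Apply Lemma 5 with $a=k=2$. It shows that $Kw$ is bounded, that $J=bp_2(Kw)'$ vanishes at both ends of $I$, and that
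$$J'=\kappa(Kw-w)\,p_2. \tag{9}$$

*First bound.* On a component $(x_1,x_2)$ of $\{Kw>\sup w\}$, the function $J$ would be strictly increasing with $J(x_1)\ge0\ge J(x_2)$. This is impossible. Applying this to $\pm w$ shows that $K$ contracts the supremum norm.

*Second bound.* Let $w$ be nondecreasing. On a component of $\{(Kw)'<0\}$, the function $J$ would be negative and vanish at both ends. But $Kw-w$ decreases there, so $J'$ can change sign only from $+$ to $-$. This is impossible, so $Kw$ is nondecreasing.

Summing (9) over the iterates gives
$$bp_2\sum_{n=1}^N(K^nw)'=\kappa\int_x^r(w-K^Nw)\,p_2=-\kappa\int_l^x(w-K^Nw)\,p_2 .$$
All terms on the left are nonnegative. So (6) yields $\sum_{n\ge1}|(K^nw)'|\lesssim\|w\|_\infty\langle x\rangle^{-1}$. Since $|w_0'|\lesssim\langle x\rangle^{-2}$, the function $w_0$ is a difference of two continuous nondecreasing functions of size $O(1)$. The second bound follows.

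*Third bound.* Rewrite (9) as
$$\kappa(w_{n+1}-w_n)=(bw_{n+1}')'+(b'-x)w_{n+1}' .$$
Given $x$, choose an interval $I_x\subset I$ that contains $x$, has length comparable to $\langle x\rangle$, and on which $\langle y\rangle\asymp\langle x\rangle$. The second bound gives
$$\sum_n\Big|\int_{I_x}(w_{n+1}-w_n)\Big|\lesssim|I_x|,\qquad \sum_n\operatorname{osc}_{I_x}w_n\lesssim1 .$$
Together these imply the third bound.

*The case $I=\mathbb R$.* Here $b$ is invariant under a reflection $x^*=2x_0-x$. Put $D_n(x)=w_n(x)-w_n(x^*)$. From (9),
$$(bp_2D_{n+1}')'=\big[\kappa(D_{n+1}-D_n)-2x_0w_{n+1}'(x^*)\big]p_2 .$$
In the sense of distributions, $(bp_2|D|')'\ge\operatorname{sgn}(D)(bp_2D')'$. Also $\operatorname{sgn}(D_{n+1})(D_{n+1}-D_n)\ge|D_{n+1}|-|D_n|$, and $|D_0|\lesssim\langle x\rangle^{-1}$. Hence $\Sigma=\sum_{n=1}^N|D_n|$ satisfies
$$(bp_2\Sigma')'\ge-C\langle x\rangle^{-1}p_2,$$
uniformly in $N$.

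Integrate from $x$ to $+\infty$, where $bp_2\Sigma'$ vanishes. By (6), $\Sigma'\le C\langle x\rangle^{-2}$ for $x\ge x_0$. Since $\Sigma(x_0)=0$ and $\Sigma(x^*)=\Sigma(x)$, we get $\Sigma\lesssim1$. Finally, the second bound in (8) lets us replace $x^*$ by $-x$. ∎

## 4. A multiplier estimate

The iteration will produce a series $\sum_n\mathbb E[m_n(F)R\,S_n]$ in which the norms $\|S_n\|$ are only square summable. To sum it, we replace $F$ by a variable $V$ whose functions almost commute with $A$.

**Lemma 7.** *There is $V\in\mathbb D$ with $V\ge\langle F\rangle$ such that*
$$\mathbb E[U^2\,\Gamma(\log V)]\lesssim\|U\|^2+\mathbb E\,\Gamma(U)\qquad(U\in\mathbb D), \tag{10}$$
$$\mathbb E\big[R^2\log(V/\langle F\rangle)\big]\lesssim\Delta. \tag{11}$$

*Proof.* Put $\varphi=3(1+A)^{-1}\langle F\rangle^2$ and $V=\sqrt\varphi$. Since
$$(1+A)\langle F\rangle^2=1+3F^2-2\Gamma(F)\le3\langle F\rangle^2,$$
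we have $\varphi\ge\langle F\rangle^2$.

Inequality (10) is the classical logarithmic estimate for supersolutions. For bounded $U$, test $A\varphi\ge-\varphi$ against $U^2/\varphi$. This gives
$$\mathbb E[U^2\Gamma(\log\varphi)]\le\|U\|^2+2\,\mathbb E[U\,\Gamma(U,\log\varphi)].$$
Cauchy–Schwarz yields (10), and truncation extends it to all $U\in\mathbb D$.

For (11), let $P$ be the quadratic with $P-\mathcal LP=3(1+x^2)$, and let $\tilde R=(1+A)^{-1}R$. Lemma 3 gives $\varphi=P(F)+P''\tilde R$. Choose $B\ge1$ with $|b(x)|\le B\langle x\rangle^2/2$, and put
$$\ell=\log\max\Big(1,\frac{R}{B\langle F\rangle^2}\Big).$$
Since $R\ge-b(F)$, on $\{R\ne0\}$ we have
$$\frac{\varphi}{\langle F\rangle^2}\lesssim\Big(1+\frac{|\tilde R|}{|R|}\Big)\Big(1+\frac{|R|}{\langle F\rangle^2}\Big)\lesssim\Big(1+\frac{|\tilde R|}{|R|}\Big)\exp\ell .$$
Now $R^2\log(1+|\tilde R|/|R|)\le|R\tilde R|$ and $\|\tilde R\|\le\|R\|$. So it remains to show that $\mathbb E[R^2\ell]\lesssim\Delta$.

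Let $R_k=\min(R,k)$, and define $\ell_k$ with $R_k$ in place of $R$. Put $\psi=FR_k\ell_k$, a bounded Lipschitz function of $(F,R)$. Then
$$\Gamma(F,\psi)=\mathbf 1_{\{\ell_k>0\}}\Big[R_k\Big(\ell_k-\frac{2F^2}{\langle F\rangle^2}\Big)\Gamma(F)+F(\ell_k+1)\Gamma(F,R_k)\Big].$$
On $\{\ell_k>0\}$ we have
$$R/2\le\Gamma(F)\le3R/2,\qquad |F|(\ell_k+1)\le2\sqrt R,\qquad F\psi\le R^2 .$$
The identity $\mathbb E\,\Gamma(F,\psi)=\mathbb E[F\psi]$ therefore gives
$$\mathbb E[RR_k\ell_k]\lesssim\|R\|^2+\mathbb E\big[|R|\sqrt{\Gamma(R)}\big]\lesssim\Delta .$$
Let $k\to\infty$. ∎

**Proposition 8.** *Let $m_n$ be Lipschitz functions on $\mathbb R$ with*
$$\sup_n|m_n|\lesssim1,\qquad\sum_n|m_n'(x)|\lesssim\langle x\rangle^{-1},\qquad\sum_n|m_n(x)-m_n(-x)|\lesssim1 .$$
*Let $S_0\in\mathcal H$ and $S_n=T^nS_0$, and assume $\sum_n\|S_n\|^2\lesssim\Delta$. Then*
$$\sum_{n\ge0}\big|\mathbb E[m_n(F)R\,S_n]\big|\lesssim\Delta .$$

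*Proof.* Put $X_n=m_n(V)$. The hypotheses give
$$\sum_n|m_n(F)-X_n|^2\lesssim\sum_n|m_n(F)-X_n|\lesssim1+\log(V/\langle F\rangle).$$
By Cauchy–Schwarz and (11), replacing $m_n(F)$ by $X_n$ costs $O(\Delta)$.

Put $\omega_n=V|m_n'(V)|$. Then $\sum_n\omega_n\lesssim1$ and $\Gamma(X_n)=\omega_n^2\,\Gamma(\log V)$. For $U\in\mathcal H$ put
$$N(U)=\big(\Gamma(U)+U^2\Gamma(\log V)\big)^{1/2}.$$
By (10), $\|N(U)\|\lesssim\|U\|$ and $X_nU\in\mathbb D$. For $U,U'\in\mathcal H$, integration by parts gives
$$c_n(U,U'):=\mathbb E\big[X_n\big((TU)U'-U\,TU'\big)\big]=\kappa^{-1}\mathbb E\big[U'\Gamma(X_n,U)-U\,\Gamma(X_n,U')\big].$$
Therefore
$$|c_n(U,U')|\le\mathbb E[\omega_nN(U)N(U')]. \tag{12}$$

We have two telescoping identities:
$$\mathbb E[X_nR_-S_n]=\mathbb E\big[X_n(T^{\lfloor n/2\rfloor}R_-)S_{\lceil n/2\rceil}\big]-\sum_{0\le j<\lfloor n/2\rfloor}c_n(T^jR_-,S_{n-j-1}),$$
$$\mathbb E[X_nR_+S_n]=\sum_{j\ge0}c_n(T^{-j-1}R_+,S_{n+j}).$$
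The second uses $\|T^{-j}R_+\|\,\|S_{n+j}\|\to0$.

The first term on the right of the first identity has absolute sum $O(\Delta)$ over $n$, by (3) and Cauchy–Schwarz. For the other terms, apply (12), then Cauchy–Schwarz in $j$, and then $\sum_n\omega_n\lesssim1$. Their absolute sum is at most a constant times
$$\mathbb E\Big[\Big(\sum_j\big(N(T^jR_-)^2+N(T^{-j}R_+)^2\big)\Big)^{1/2}\Big(\sum_iN(S_i)^2\Big)^{1/2}\Big]\lesssim\Delta .\qquad∎$$

## 5. Smooth test functions

Cauchy–Schwarz alone would bound the next quantity by $\sqrt\Delta$.

**Proposition 9.** *If $g\in\mathcal C_1$ and $k\ge0$, then $|\mathbb E[g(\hat F)A^kR]|\lesssim\Delta$.*

*Proof. Step 1: reduction to $\mathcal C_3$.* Extend $G=\mathcal Sg\in\mathcal C_2$ affinely outside $I$, as a $C^1$ function. Since $bG''\to0$ at finite endpoints,
$$g(\hat F)=\nu g-\mathcal LG(F)+O(Y),\qquad G(F)=G(\hat F)+O(Y).$$
As $G''$ is bounded, (2), (3) and (4) give
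$$\mathbb E[g(\hat F)A^kR]=\mathbb E[G(\hat F)A^{k+1}R]+O(\Delta).$$
After applying this twice, we may assume $g\in\mathcal C_3$.

*Step 2: projection.* Let $S_0$ be the projection of $A^kR_-$ onto $\{1,F\}^\perp$, and put $S_n=T^nS_0$. This projection commutes with $A$, and $\|F\|^2\ge\mathbb EZ^2/2$. So (3) gives
$$\|A^kR-S_0\|\lesssim\Delta,\qquad\sum_n\|S_n\|^2\lesssim\Delta,\qquad S_n\perp1,F .$$
It suffices to bound $\mathbb E[g(\hat F)S_0]$.

*Step 3: extension to $\mathbb R$.* Take $g_n$ and $w_n$ from Lemma 6, with $g_0=g$. They extend continuously to $\bar I$. Define $\pi:\mathbb R\to\bar I$ to be the identity on $\bar I$. Outside $\bar I$, let $\pi$ be the nearest-point map if $I$ is bounded, and the reflection in the endpoint if $I$ is a half-line.

Extend $g_n$ to a $C^2$ function on $\mathbb R$ with $g_n''=m_n:=w_n\circ\pi$. The bounds (8) hold for $m_n$ on $\mathbb R$. Moreover $\sum_n|m_n(x)-m_n(-x)|\lesssim1$. For $I=\mathbb R$ this is part of Lemma 6. In the other cases it follows from the derivative bound and the definition of $\pi$.

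The residual $\rho_n=\mathcal Lg_{n+1}+\kappa(g_n-\nu g_n)$ vanishes on $\bar I$. The function
$$\rho_n'-bm_{n+1}'=(b'-x)m_{n+1}-g_{n+1}'+\kappa g_n'$$
is continuous and vanishes at each finite endpoint $e$. Thus, for $x$ beyond $e$,
$$\rho_n'(x)=b(x)m_{n+1}'(x)+\int_e^x\big[(b'(y)-y)m_{n+1}'(y)-\kappa(m_{n+1}-m_n)(y)\big]dy .$$
Since $|b(x)|\lesssim|x-e|\langle x\rangle$, (8) gives $\sum_n|\rho_n'(x)|\lesssim|x-e|$. Hence $\sum_n|\rho_n(F)|\lesssim Y^2$, and by (4),
$$\sum_n\mathbb E|\rho_n(F)S_n|\lesssim\|Y^2\|\Big(\sum_n\|S_n\|^2\Big)^{1/2}\lesssim\Delta. \tag{13}$$

*Step 4: iteration.* By (2) and $AS_n=\kappa S_{n+1}$,
$$\kappa\,\mathbb E[g_n(F)S_n]=\kappa\,\mathbb E[g_{n+1}(F)S_{n+1}]+\mathbb E[m_{n+1}(F)RS_n]+\mathbb E[\rho_n(F)S_n].$$
Since $S_n\perp1,F$ and $|g_n''|\lesssim1$, we have $|\mathbb E[g_n(F)S_n]|\lesssim\|F^2\|\,\|S_n\|\to0$. Sum over $n$, and use Proposition 8 and (13). This gives $\mathbb E[g_0(F)S_0]=O(\Delta)$.

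Finally, $g_0(F)-g(\hat F)=O(Y+Y^2)$, which contributes $O(\Delta)$ by (4). ∎

**Proof of Theorem 1(a).** Let $|h''|\le1$. Both $F$ and $Z$ are centred, so we may assume $h(0)=h'(0)=0$. By Lemma 5 with $a=k=2$, the function $G=\mathcal Sh$ has $G''\in\mathcal C_1$ and $|G''|\lesssim1$. Extend $G$ to a $C^2$ function with $G''$ constant beyond each finite endpoint.

The function $\rho=\mathcal LG+h-\nu h$ vanishes on $\bar I$. It is $C^1$, because $b(e)=0$ and $G'''$ is bounded. Beyond an endpoint $e$ we have $\rho''=h''-\kappa G''(e)=O(1)$. Hence $\rho(F)=O(Y^2)$. By (2) with $S=1$,
$$\mathbb Eh(F)-\nu h=\mathbb E\rho(F)+\mathbb E[G''(\hat F)R].$$
This is $O(\Delta)$ by (4) and Proposition 9. ∎

## 6. Total variation

Assume (1). For bounded test functions, derivatives of Stein solutions blow up at the endpoints. We therefore discard the event where $R$ is not small compared with $b(F)$. Inside random expressions, functions such as $b$, $b'$ and $v$ are evaluated at $F$.

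For $\varepsilon\in(0,1/2]$, put $\sigma=(R^2+\Delta)^{1/2}$ and $\beta=b\mathbf 1_I$. Define
$$z=\frac{\sigma}{\max(\beta(F),\sigma/\varepsilon)},\qquad\mathcal G=\{\sigma<\varepsilon\beta(F)\},\qquad W=\mathbf 1_{\mathcal G}\Big(\sqrt{\Gamma(R)/b}+|b'|z\Big).$$
Off $\mathcal G$ we have $z=\varepsilon$. On $\mathcal G$ we have
$$F\in I,\qquad z=\sigma/b,\qquad|\Gamma(F)/b-1|\le\varepsilon,\qquad b>\sqrt\Delta/\varepsilon .$$
The last inequality ensures that $z$ and $Rz/\sigma$ belong to $\mathbb D$.

**Lemma 10.** *There is $\varepsilon$, depending only on $\nu$, such that $\|z\|^2+\|W\|^2\lesssim\Delta$.*

*Proof.* Choose $\theta\in C_c^\infty(\mathbb R)$ equal to $b'(l)+\delta$ near $l$ and to $b'(r)-\delta$ near $r$, whenever these endpoints are finite. At such an endpoint $e$,
$$-\tfrac12\theta e-|\theta b'|-\tfrac12(\theta-b')^2=(|b'(e)|+\delta)\big(\tfrac12|e|-|b'(e)|\big)-\tfrac12\delta^2 .$$
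By (1), this is positive for small $\delta>0$. So we can fix $\varepsilon$, a constant $c>0$, and a bounded neighbourhood $\mathcal N$ of the finite endpoints on which $\theta'=0$, such that
$$H:=-\tfrac12\theta F-(1+\varepsilon)\mathbf 1_{\mathcal G}\big(|\theta b'|+\tfrac12(\theta-b')^2\big)\ge c\quad\text{on }\{F\in\mathcal N\}.$$
If $I=\mathbb R$, take $\theta=0$ and $\mathcal N=\emptyset$.

On $\{F\in I\setminus\mathcal N\}$ we have $(1+|b'|)z\lesssim\sigma$. On $\{F\notin I\cup\mathcal N\}$ we have $z\lesssim Y$. By (4),
$$\mathbb E\big[\mathbf 1_{\{F\notin\mathcal N\}}(1+\mathbf 1_{\mathcal G}b'^2)z^2\big]\lesssim\Delta. \tag{14}$$

Put $\Phi=\theta z^2/2$ and $\Psi=Rz/\sigma$. Integration by parts gives
$$\mathbb E[\Gamma(F,\Phi)+\Gamma(R,\Psi)-F\Phi]=\mathbb E[\Psi\,AR]\le\|z\|\,\|AR\| .$$
Off $\mathcal G$, $\Psi=\varepsilon R/\sigma$ is an increasing function of $R$. Hence $\Gamma(F,\Phi)+\Gamma(R,\Psi)\ge\theta'\Gamma(F)z^2/2$ there. On $\mathcal G$,
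$$\Gamma(F,\Phi)+\Gamma(R,\Psi)=\frac{\Gamma(R)}b+(\theta-b')\frac{R\,\Gamma(F,R)}{b^2}-\theta b'z^2\frac{\Gamma(F)}b+\frac12\theta'\Gamma(F)z^2 .$$
The second term is at most $\Gamma(R)/(2b)+(1+\varepsilon)(\theta-b')^2z^2/2$ in absolute value. Therefore
$$\tfrac12\mathbb E[\mathbf 1_{\mathcal G}\Gamma(R)/b]+\mathbb E[Hz^2]\le\|z\|\,\|AR\|+\tfrac12\mathbb E[|\theta'|\Gamma(F)z^2].$$

We have $|H|\lesssim1+\mathbf 1_{\mathcal G}b'^2$ and $|\theta'|\Gamma(F)z^2\lesssim\mathbf 1_{\{F\notin\mathcal N\}}z^2+R^2$. With (14), this gives
$$\mathbb E[\mathbf 1_{\mathcal G}\Gamma(R)/b]+\|z\|^2\lesssim\sqrt\Delta\,\|z\|+\Delta .$$
So the left side is $O(\Delta)$. One more use of (14) bounds $\mathbb E[\mathbf 1_{\mathcal G}b'^2z^2]$. ∎

Put $\chi=1-z^2/\varepsilon^2$, which vanishes off $\mathcal G$. The chain rule gives $\sqrt{\Gamma(\chi)}\lesssim zW/\sqrt b$ on $\mathcal G$, and $\Gamma(\chi)=0$ elsewhere. Hence
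$$|\Gamma(F,\chi)|\lesssim zW,\qquad|\Gamma(R,\chi)|\lesssim W^2. \tag{15}$$

For $v\in C^1(I)$, testing $AF=F$ against $v\chi U$ gives
$$\mathbb E[(Fv-bv')\chi U]=\mathbb E[v'\chi RU]+\mathbb E[vU\,\Gamma(F,\chi)]+\mathbb E[v\chi\,\Gamma(F,U)]. \tag{16}$$
Each $v$ used below agrees on $\{\beta>\sqrt\Delta/\varepsilon\}$ with a bounded Lipschitz function on $\mathbb R$. So (16) holds for bounded $U\in\mathbb D$. It extends to our choices of $U$ by truncation, since the estimates below dominate every term.

**Lemma 11.** *If $g$ is continuous on $I$ and $|g|\lesssim1$, then $|\mathbb E[g\chi\,A^kR]|\lesssim\Delta$.*

*Proof.* Let $G=\mathcal Sg$ and $v=G'$. Lemma 5 gives $|v|\lesssim\langle x\rangle^{-1}$ and $|v'|\lesssim1/b$. Apply (16) with $U=A^kR$.

The left side is $\mathbb E[(g-\nu g)\chi U]$. Here $\mathbb E[\chi U]=\mathbb EU-\varepsilon^{-2}\mathbb E[z^2U]=O(\Delta)$.

The first two terms on the right are bounded by a constant times $\mathbb E[(z+W)|U|]\lesssim\Delta$.

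For the third term, note that on $\{F\in I\}$,
$$(1-\chi)|v|\sqrt{\Gamma(F)}\lesssim z^2\big(1+\sqrt{|R|}\big)\lesssim z+|R| .$$
So up to $O(\Delta)$, the third term equals $\mathbb E\,\Gamma(G(\hat F),U)=\mathbb E[G(\hat F)A^{k+1}R]$. Since $G\in\mathcal C_1$, this is $O(\Delta)$ by Proposition 9. ∎

**Proof of Theorem 1(b).** For total variation it suffices to consider continuous $h$ with $|h|\le1$. Put $f=(\mathcal Sh)'$, so that $|f|\lesssim1$ and $|f'|\lesssim1/b$. Apply (16) with $v=f$ and $U=1$. By (15) and Lemma 10,
$$\mathbb Eh(F)-\nu h=\mathbb E[f'\chi R]+O(\Delta). \tag{17}$$

We now remove the singularity of $f'$ at each finite endpoint $e$. We have $bp'=-(x+b')p$. By (1), near $e$ the factor $x+b'$ stays away from $0$, and $p$ increases in the direction pointing into $I$. Hence $|\int_e^xp/b|\lesssim p(x)$ near $e$. There, define
$$v(x)=-\frac1{bp}\int_e^xf'p .$$
This function satisfies
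$$xv-bv'=f',\qquad|v|\lesssim1/b,\qquad|v'|\lesssim1/b^2,\qquad v=\frac{(bv+f)'}{x+b'} .$$

Multiply these local solutions by smooth cutoffs equal to $1$ near the endpoints, and call their sum $v$. If $I=\mathbb R$, take $v=0$. Then $g=f'-(xv-bv')$ is continuous and $O(1)$ on $I$. The function $u(x)=\int_0^xv$ is also $O(1)$: integrate the last formula for $v$ by parts, and use $|bv+f|\lesssim1$.

Apply (16) with $U=R$. Its last term is $\mathbb E[u\chi AR]-\mathbb E[u\,\Gamma(\chi,R)]$, by integration by parts. Thus
$$\mathbb E[f'\chi R]=\mathbb E[g\chi R]+\mathbb E[u\chi AR]+\mathbb E[v'\chi R^2]+\mathbb E[vR\,\Gamma(F,\chi)]-\mathbb E[u\,\Gamma(\chi,R)].$$
The first two terms are $O(\Delta)$ by Lemma 11. By (15), the last three are $O(\mathbb E[z^2+zW+W^2])=O(\Delta)$. With (17), this proves the total variation bound.

Finally, by mollification, a $1$-Lipschitz function is the sum of an $O(1)$ function and a function with $O(1)$ second derivative. Hence $d_W\lesssim d_{TV}+\zeta_2$. ∎

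## 7. Lower bounds

**Proof of Theorem 2.** Here $b_2=0$, $\kappa=\eta=2$ and $\xi=0$, so the upper bounds follow from Theorem 1. In the rest of the proof, constants may depend on $q$ and on the order of differentiation. We use hypercontractivity: on a fixed finite sum of Wiener chaoses, all $L^m$ norms with $2\le m<\infty$ are equivalent.

By (5), $R=\sum_{j=0}^{2q-1}R_j$ with $AR_j=(j/q)R_j$. Moreover $\|R\|^2\le\mathbb E[Q(F)R]\lesssim M$, with no smallness assumption on $M$.

Let $S$ be $1$ or one of the $R_j$, so that $AS=sS$ with $0\le s\le 2-1/q$. Put
$$\phi(t)=\mathbb E[\mathrm e^{itF}S],\qquad k(t)=\mathbb E[\mathrm e^{itF}RS].$$
Identity (2) with $u=\mathrm e^{itx}$ reads
$$t(1-ib_1t)\phi'+(b_0t^2-s)\phi=-t^2k. \tag{18}$$

*Claim.* Let $\phi$ be a smooth solution of (18) on $[-1,1]$. Suppose that $\phi(0)$, $\phi'(0)$ and each $k^{(m)}$, $m\ge0$, are $O(M)$. Then each $\phi^{(m)}$ is $O(M)$.

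To prove this, write $\phi=a\psi$, where
$$a(t)=\exp\int_0^t\Big(\frac{s-b_0y^2}{1-ib_1y}-s\Big)\frac{dy}y$$
is smooth and nonvanishing. Then $t\psi'-s\psi=\tilde k$, with $\tilde k=-t^2k/(a(1-ib_1t))$. For $m\ge2$ we have $m>s$. Differentiating $m$ times and integrating gives
$$\psi^{(m)}(t)=\int_0^1y^{m-s-1}\tilde k^{(m)}(ty)\,dy=O(M).$$
The initial values then control $\psi$ and $\psi'$. This proves the claim.

The claim applies to $S=R_j$. Indeed, $|k^{(m)}|\le\mathbb E|F^mRR_j|\lesssim\|R\|^2\lesssim M$. Also $|\phi(0)|\le|\mathbb ER|$ and $|\phi'(0)|\le|\mathbb E[FR]|$, and both are $O(M)$. Summing over $j$, we find that $\mathbb E[\mathrm e^{itF}R]$ and each of its derivatives are $O(M)$.

Now put $D(t)=\mathbb E\mathrm e^{itF}-\mathbb E\mathrm e^{itZ}$. Since $\mathbb E\,\mathcal Lu(Z)=0$, the function $D$ solves (18) with $s=0$ and $k=\mathbb E[\mathrm e^{itF}R]$. Also $D(0)=D'(0)=D''(0)=0$. The claim gives $D^{(5)}=O(M)$, so
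$$D(t)=-\frac{it^3}6(\mathbb EF^3-\mathbb EZ^3)+\frac{t^4}{24}(\mathbb EF^4-\mathbb EZ^4)+O(M|t|^5).$$
The first term is imaginary and the second is real. Hence $|D(t)|\ge Mt^4/48$ for some $t=t(\nu,q)\in(0,1]$. Since $|D(t)|\le2\min(d_2,d_W,d_{TV})$, the lower bounds follow. ∎

**The power of $M$ is optimal for every target.** Take $L=\mathcal L$ on $L^2(\nu)$ and $F=(1+t)x$. Since $x$ and $Q$ are eigenfunctions, $F$ has grade $\kappa$, so $\xi=0$. As $t\to0$ we have $M\asymp|t|$. For any $h\in C_c^\infty(\mathbb R)$ with $\mathbb E[Zh'(Z)]\ne0$, we also have $|\mathbb Eh(F)-\mathbb Eh(Z)|\asymp|t|$. So none of our distances is $o(M)$.

**The constant $2$ in (1) cannot be lowered.** Let $Z=X-\alpha$, where $X$ is Gamma with shape $\alpha$ and scale $1$. Then $b(x)=x+\alpha$. Let $Z'$ be an independent copy of $Z$, and put
$$F=\sqrt{1-t^2}\,Z+tZ',\qquad0<t<1/4 .$$
This variable has grade $2$ for the product of two Laguerre generators. When $2\alpha$ is an integer, it can be realised in the second Wiener chaos. Additivity of cumulants gives $M\asymp t^2$ as $t\to0$.

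On the event $\{X<\alpha t/4,\ Z'<-\alpha/2\}$ we have $F+\alpha\le X+\alpha t^2+tZ'<0$. Therefore
$$d_{TV}(F,Z)\ge\mathbb P(F<-\alpha)\gtrsim t^\alpha\asymp M^{\alpha/2}.$$
For $\alpha<2$, no total variation bound linear in $M$ is possible.
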